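\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Clip}{C^{\mathrm{lip}}}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FV}{FV}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Filling cycles in Heisenberg groups by cap products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Young's theorem on the filling functions of
  the Heisenberg groups above the middle dimension.  A cycle is filled
  by capping a dual cocycle with the dilates of one fixed chain, and
  the horizontal chains that define the cocycle are constructed by
  linear algebra.
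\end{abstract}

\maketitle

\section{Introduction}

The scaling automorphisms of the $(2n+1)$-dimensional Heisenberg group
$H_n$ stretch horizontal directions by $t$ and the center by $t^2$.
Horizontal submanifolds exist only up to dimension $n$, so one expects
the isoperimetry of $d$-cycles to change at $d=n$.  Gromov
\cite{GroAII} conjectured that the filling function $\FV^{d+1}(V)$ of
$H_n$ grows with exponent $\frac{d+1}{d}$ for $d<n$, $\frac{d+2}{d}$
for $d=n$, and $\frac{d+2}{d+1}$ for $d>n$.

Young settled the first two cases in \cite{YoungFING}.  In the third,
the lower bound is due to Burillo \cite{Bur} and the upper bound to
Young \cite{YoungHD}.  We will give a simpler proof of their result:

\begin{thm}\label{thm:main}
  In $H_n$, with any left-invariant riemannian metric,
  $$\FV^{d+1}(V)\sim V^{\frac{d+2}{d+1}}\qquad\text{for } n<d<2n+1.$$
\end{thm}

Young approximates a cycle at each dyadic scale by counting its
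intersections with horizontal cells of the complementary dimension
$k=2n+1-d\le n$.  He averages over translates of the cells, and
integrality forces a coarse approximation to vanish.  We keep these
ideas.  To carry them out, \cite{YoungHD} uses dual cell complexes, a
triangulation of $H_n\times[1,2]$ joining two scales, an
integral-geometric inequality, and a chain homotopy whose support and
expected mass are estimated inductively.  It also imports from
\cite{YoungFING} a self-similar map of that triangulation which is
horizontal on the $n$-skeleton.  Gruber's extension to other Carnot
groups \cite{Gruber} combines the same construction with Gromov's
$h$-principle \cite{GroCC}.

Two observations replace this apparatus.  The first is that the filling
has a closed formula.  Let $\mu$ be a periodic fundamental cycle of
$H_n$ and let $s$ be the scaling by $2$.  Then $s\mu$ is another
periodic fundamental cycle, so $\mu-s\mu=\partial\nu$ for a periodic
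chain $\nu$.  If $a$ is a cocycle dual to the given cycle, then the
cycle is close to $\mu\frown a$, and, after a suitable translation of
$\nu$, the chain
$$\pm\sum_{j<m}(s^j\nu)\frown a$$
fills $\mu\frown a$.  The same cocycle serves at every scale.  The
second observation is that to define $a$ we only need horizontal cycles
of dimension less than $n$ to bound horizontal chains, with no estimate
of any kind.  For chains of affine simplices this is linear algebra:
such a cycle can be pushed horizontally into a generic horizontal
$n$-plane.  Beyond textbook topology of manifolds, the only result we
quote is the Deformation Theorem, which is used once, at unit scale.

Several ingredients have precedents.  Horizontal simplices equivariant
under translations and scalings appear in work of Balogh, Kozhevnikov
and Pansu \cite{BKP} and of Canarecci \cite{Can}.  Equivariant
Poincar\'e duality was applied to filling inequalities by Kielak and
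Kropholler \cite{KK}.  Lemma~\ref{lem:horizontal} is a piecewise affine
form of the flexibility of horizontal maps \cite{GroCC}, and it is
closely related to the connectivity theorems for subcomplexes of
spherical buildings in \cite{AA,Schulz} and for extraspecial groups in
\cite{Okay}.  We prove it directly and claim no novelty for its
statement.

Section~\ref{sec:prelims} fixes notation and the chains $\mu$ and
$\nu$.  Section~\ref{sec:approx} constructs the cocycle $a$, and
Section~\ref{sec:fill} proves both bounds in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Filling functions}
Let $\Clip_*(X)$ be the complex of Lipschitz singular chains, with
integer coefficients, in a riemannian manifold $X$.  It computes the
homology of $X$.  For a combination $c=\sum n_\sigma\sigma$ of distinct
simplices, put $\|c\|_1=\sum|n_\sigma|$ and
$\mass c=\sum|n_\sigma|\vol\sigma$.  For $d$-cycles $\alpha$, define
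$$\FV(\alpha)=\inf_{\partial\beta=\alpha}\mass\beta,\qquad
\FV^{d+1}(V)=\sup_{\mass\alpha\le V}\FV(\alpha).$$
As in \cite{YoungHD}, $f_1\sim f_2$ means that
$f_1(V)\le Cf_2(CV+C)+CV+C$ for some $C$, and likewise with $f_1$ and
$f_2$ exchanged.  The symbol $\lesssim$ denotes an inequality up to a
factor depending only on $n$ and on choices made once and for all.

\subsection{Heisenberg groups}
Put $N=2n+1$.  We write points of $G=H_n=\R^N$ as $(v,z)$, where
$v=(x,y)\in\R^n\times\R^n$, and multiply by
$$(v,z)(v',z')=(v+v',\,z+z'+\omega(v,v')),\qquad
\omega(v,v')=x\cdot y'-y\cdot x'.$$
Left translations, right translations and the automorphisms
$s_t(v,z)=(tv,t^2z)$, $t>0$, are orientation-preserving affine maps of
$\R^N$.  Let $s=s_2$, $\Gamma=\Z^N$ and $\Gamma_j=s^j(\Gamma)$.
Comparing covolumes gives $[\Gamma:\Gamma_j]=2^{j(2n+2)}$.

The form $\theta=dz-x\cdot dy+y\cdot dx$ is left-invariant.  All
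left-invariant metrics are bilipschitz equivalent, and we use the one
in which the $dx_i$, the $dy_i$ and $\theta$ are orthonormal.  Since
$s_t$ multiplies $\theta$ by $t^2$ and the other forms by $t$,
\begin{equation}\label{eq:scale}
  \mass s_t c\le t^{p+1}\mass c\qquad\text{for $p$-chains $c$ and } t\ge1.
\end{equation}
Vectors in $\ker\theta$ are \emph{horizontal}; $s_t$ multiplies their
lengths by exactly $t$.

For $q=(v,z)$ and $q'=(v',z')$, write $q\perp q'$ if
$$\theta_q(q'-q)=z'-z-\omega(v,v')=0.$$
This relation is reflexive and symmetric, it is preserved by left
translations and scalings, and its equation is affine in each of $q$
and $q'$.  So if the vertices of an affine simplex are pairwise related
by $\perp$, then so are all points of its affine hull, and all its
tangent vectors are horizontal.  We call such an affine simplex
(possibly degenerate) \emph{horizontal}.  A \emph{horizontal chain} is
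an integer combination of these.

\subsection{Triangulations}
Lift a smooth triangulation of the closed oriented manifold
$\Gamma\backslash G$ to a triangulation $\tau$ of $G$.  Ordering the
vertices of the quotient makes the simplicial chains $C_*(\tau)$ a
$\Gamma$-invariant subcomplex of $\Clip_*(G)$.  We use the Deformation
Theorem in the following form (\cite{FF}, \cite[\S10.3]{ECHLPT}; see
also \cite[\S2]{YoungFING}): \emph{for every Lipschitz $d$-cycle
  $\alpha'$ in $G$ there is a cycle $\alpha\in C_d(\tau)$ with}
\begin{equation}\label{eq:FF}
  \|\alpha\|_1+\FV(\alpha'-\alpha)\lesssim\mass\alpha'.
\end{equation}

We also need the usual comparison lemma of homological algebra.

\begin{lemma}\label{lem:compare}
  Let $F_*$ be $C_*(\tau)$ or $\Clip_*(G)$, and let
  $f:F_*\to\Clip_*(G)$ be a $\Gamma$-equivariant chain map sending each
  $0$-simplex to a chain with coefficient sum $1$.  Then there is a
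  $\Gamma$-equivariant linear map $h:F_*\to\Clip_{*+1}(G)$ with
  $f(c)-c=\partial h(c)+h(\partial c)$.
\end{lemma}
\begin{proof}
  The group $\Gamma$ permutes the simplices freely, and $G$ is
  contractible.  By induction on dimension, let $h(\sigma)$ be any
  filling of the reduced cycle $f(\sigma)-\sigma-h(\partial\sigma)$ for
  one $\sigma$ in each orbit, and extend equivariantly.
\end{proof}

A \emph{$\Gamma_j$-periodic chain} is an infinite sum
$\sum_{\gamma\in\Gamma_j}\gamma c$ with $c\in\Clip_*(G)$, that is, the
full lift of a Lipschitz chain in $\Gamma_j\backslash G$.  Let $\mu$ be
the sum of the $N$-simplices of $\tau$, signed by orientation.  It is a
$\Gamma$-periodic cycle.  Both $\mu$ and $s\mu$ are lifts of
fundamental cycles of $\Gamma_1\backslash G$, so we can fix a
$\Gamma_1$-periodic $(N+1)$-chain $\nu$ with
\begin{equation}\label{eq:nu}
  \partial\nu=\mu-s\mu.
\end{equation}

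Let $K$ consist of the simplices $\gamma s^j\sigma$ and all their
faces, where $\gamma\in\Gamma$, $j\ge0$, and $\sigma$ occurs in $\mu$
or $\nu$.  This set is countable, contains the simplices of $\tau$, and
is closed under $\Gamma$ and $s$.  A \emph{$k$-cochain} will be an
integer-valued function $a$ on the $k$-simplices of $K$.  Its cap
product with a $p$-simplex $\sigma\in K$ is
$\sigma\frown a=a(\sigma|_{[0,\dots,k]})\,\sigma|_{[k,\dots,p]}$, and
\begin{equation}\label{eq:cap}
  \partial(\sigma\frown a)=(-1)^k(\partial\sigma\frown a-\sigma\frown\delta a)
\end{equation}
(see \cite[\S3.3]{Hatcher}).  We extend the cap product linearly to
periodic chains.  Only finitely many terms will be nonzero whenever we
do so.

\section{Approximating cycles in Heisenberg groups}\label{sec:approx}

The aim of this section is to approximate a cycle by $\mu\frown a$,
where the cocycle $a$ grows slowly under scaling.

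\begin{prop}\label{prop:dual}
  Let $n<d<N$ and $k=N-d$.  For every cycle $\alpha\in C_d(\tau)$ there
  is a $k$-cocycle $a$ such that
  \begin{equation}\label{eq:close}
    \FV(\alpha-\mu\frown a)\lesssim\|\alpha\|_1
  \end{equation}
  and, for every $k$-simplex $\sigma\in K$ and every $j\ge0$,
  \begin{equation}\label{eq:count}
    \sum_{\gamma\in\Gamma}|a(\gamma s^j\sigma)|\le C_\sigma 2^{jk}\|\alpha\|_1,
  \end{equation}
  where $C_\sigma$ is independent of $\alpha$ and $j$.
\end{prop}

The cocycle will count intersections of $\alpha$ with horizontal
replacements of simplices.  These replacements come from the following
lemma.

\begin{lemma}\label{lem:horizontal}
  Every horizontal reduced cycle of dimension less than $n$ is the
  boundary of a horizontal chain.
\end{lemma}
\begin{proof}
  Let $\mathcal H$ be the abstract simplicial complex whose simplices
  are the finite subsets of $G$ with elements pairwise related by
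  $\perp$.  The horizontal chains form the ordered chain complex of
  $\mathcal H$, which computes its homology.  So it is enough to show
  that every finite subcomplex $Y$ of dimension less than $n$ is
  null-homotopic in $\mathcal H$.  For a simplex $\sigma$ of $Y$, let
  $E_\sigma\subset\R^N$ be its affine hull.

  We first arrange that the coordinate $y$ maps each $E_\sigma$
  injectively into $\R^n\smallsetminus\{0\}$.  Any two points of
  $E_\sigma$ satisfy $z'-z=\omega(v,v')$.  Hence a point of $E_\sigma$
  is determined by its $v$-coordinate, and any three points satisfy
  $$\omega(v'-v,v''-v)=\omega(v,v')+\omega(v',v'')+\omega(v'',v)=0.$$
  Thus $\omega$ vanishes on the vector space $U_\sigma$ of differences
  $v'-v$.  If $(x,tx)$ and $(x',t'x')$ lie in $U_\sigma$ and $t\ne t'$,
  this gives $x\cdot x'=0$.  So $U_\sigma$ contains a nonzero vector of
  the form $(x,tx)$ for at most $n$ values of $t$.  Choose $t$ avoiding
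  these values for every $\sigma$, and apply the map
  $(x,y,z)\mapsto(x,y-tx,z)$, which preserves $\perp$.  Now $y$ is
  injective on each $E_\sigma$.  Since $\dim E_\sigma<n$, a generic
  left translation also ensures that $0\notin y(E_\sigma)$.

  An affine function on an affine subspace of $\R^n$ that misses the
  origin extends to a linear function.  So there is a
  $u_\sigma\in\R^n$ with $z=u_\sigma\cdot y$ on $E_\sigma$.  In other
  words, the point $\lambda(\sigma)=(u_\sigma,0,0)$ satisfies
  $\lambda(\sigma)\perp q$ for all $q\in E_\sigma$.  Also
  $\lambda(\sigma)\perp\lambda(\sigma')$ for all $\sigma$ and
  $\sigma'$.

  Pick a vertex $b(\sigma)$ of each $\sigma$.  For every flag
  $\sigma_0\subset\dots\subset\sigma_p$ in $Y$ and every $i$, the set
  $$\{b(\sigma_0),\dots,b(\sigma_i),\lambda(\sigma_i),\dots,\lambda(\sigma_p)\}$$
  is then a simplex of $\mathcal H$.  Therefore $b$ and $\lambda$ are
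  simplicial maps from the barycentric subdivision $Y'$ to
  $\mathcal H$, and the standard triangulation of $Y'\times[0,1]$ gives
  a homotopy between them.  The map $b$ sends each simplex of $Y$ into
  itself, so it is homotopic to the inclusion.  The image of $\lambda$
  lies in a single simplex.
\end{proof}

\begin{lemma}\label{lem:phi}
  There is a chain map $\phi$ from $\Clip_*(G)$ to the subcomplex of
  affine chains which fixes $0$-simplices, commutes with $s$ and with
  left translations, and takes values in horizontal chains in
  dimensions at most $n$.
\end{lemma}
\begin{proof}
  The group generated by $s$ and the left translations consists of the
  maps $q\mapsto g\,s^j(q)$ with $g\in G$ and $j\in\Z$.  When $j\ne0$,
  the linear part has eigenvalues $2^j$ and $4^j$, so every nontrivial
  element of the group fixes at most one point.  The group therefore
  permutes the nonconstant simplices freely.

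  Put $\phi(\sigma)=\sigma$ for constant simplices.  By induction on
  $p$, for one $\sigma$ in each orbit of nonconstant $p$-simplices, let
  $\phi(\sigma)$ be a filling of the reduced cycle
  $\phi(\partial\sigma)$.  Use Lemma~\ref{lem:horizontal} if $p\le n$
  and an affine cone if $p>n$.  Then extend equivariantly.
\end{proof}

Recall the intersection number of affine chains in $\R^N$.  Two affine
simplices $A$ and $B$ are in \emph{general position} if a face of $A$
and a face of $B$ (not necessarily proper) are disjoint whenever their
dimensions sum to less than $N$.  If moreover $\dim A+\dim B=N$, then
$A$ and $B$ are disjoint or cross transversely at a single point, and
$i(A,B)$ is accordingly $0$ or $\pm1$.  If instead $\dim A+\dim B=N+1$,
then $i(\partial A,B)=\pm i(A,\partial B)$, with a sign depending only
on the dimensions.  A point inside a positively oriented $N$-simplex
has intersection number $1$ with it.

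\begin{proof}[Proof of Proposition~\ref{prop:dual}]
  If $\dim A+\dim B<N$, the right translate $Ag$ meets $B$ only for $g$
  in the null set $A^{-1}B$.  As $K$ is countable, we can fix $g\in G$
  so that $Ag$ and $B$ are in general position for all simplices $A$
  and $B$ occurring in the chains $\phi(\sigma)$, $\sigma\in K$.  For
  $c\in C_p(\tau)$, define an $(N-p)$-cochain by
  $$c^\vee(\sigma)=i\bigl(\phi(c)g,\ \phi(\sigma)\bigr).$$
  Left and right translations commute, so $c\mapsto c^\vee$ is
  $\Gamma$-equivariant.  Since $\Gamma$ acts properly, $c^\vee$ is
  nonzero on only finitely many simplices in each $\Gamma$-orbit.
  Furthermore, $\delta(c^\vee)=\pm(\partial c)^\vee$.  By
  \eqref{eq:cap}, we can choose signs $\epsilon_p$, starting with
  $\epsilon_0=1$, so that
  $$P(c)=\epsilon_p\,\mu\frown c^\vee$$
  is a $\Gamma$-equivariant chain map from $C_*(\tau)$ to itself.  Let
  $a=\epsilon_d\,\alpha^\vee$.  This is a cocycle, and
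  $\mu\frown a=P(\alpha)$.

  For a vertex $q$, the coefficient sum of $P(q)$ is $i(qg,\phi(\mu))$,
  the signed number of times that $\phi(\mu)$ covers the point $qg$.
  Lemma~\ref{lem:compare}, applied to $\phi$, shows that
  $\phi(\mu)-\mu$ bounds a $\Gamma$-periodic chain.  So $\phi(\mu)$ is
  also the lift of a fundamental cycle of $\Gamma\backslash G$, and
  this number is $1$.  We may therefore apply Lemma~\ref{lem:compare}
  to $P$ and obtain $P(\alpha)-\alpha=\partial h(\alpha)$.  Since $h$
  is equivariant and $\tau$ has finitely many orbits of simplices,
  $\mass h(\alpha)\lesssim\|\alpha\|_1$.  This proves \eqref{eq:close}.

  For \eqref{eq:count}, the equivariance of $\phi$ gives
  $$a(\gamma s^j\sigma)=\pm i\bigl(\gamma^{-1}\phi(\alpha)g,\ s^j\phi(\sigma)\bigr).$$
  The chain $\phi(\alpha)g$ is a signed sum of $\lesssim\|\alpha\|_1$
  affine simplices $A$, drawn from a fixed finite set of
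  $\Gamma$-orbits.  Since $k\le n$, the chain $\phi(\sigma)$ is a fixed
  combination of horizontal $k$-simplices $B$.  Each $s^jB$ has
  Lipschitz constant at most $2^j\Lip B$, so its image is covered by
  $C_B2^{jk}$ unit balls, with $C_B$ independent of $j$.  Each unit
  ball meets $\gamma^{-1}A$ for $\lesssim1$ elements $\gamma\in\Gamma$.
  Hence $\sum_\gamma|i(\gamma^{-1}A,s^jB)|\lesssim C_B2^{jk}$, and
  summing over $A$ and $B$ proves \eqref{eq:count}.
\end{proof}

\section{Filling cycles in Heisenberg groups}\label{sec:fill}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Upper bound.}  Let $\alpha\in C_d(\tau)$ be a cycle with
  $V=\|\alpha\|_1\ge1$, and let $a$ be the $k$-cocycle given by
  Proposition~\ref{prop:dual}.  By \eqref{eq:FF} and \eqref{eq:close},
  it is enough to show that
  $\FV(\mu\frown a)\lesssim V^{\frac{d+2}{d+1}}$.

  For any $\xi\in\Gamma$ and $m\ge0$, equation \eqref{eq:nu} telescopes
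  to
  $$\mu=\xi\mu=\xi s^m\mu+\sum_{j=0}^{m-1}\partial(\xi s^j\nu).$$
  Cap this with $a$.  The resulting sums are finite by
  \eqref{eq:count}, and \eqref{eq:cap} gives
  \begin{equation}\label{eq:filling}
    \mu\frown a=(\xi s^m\mu)\frown a+\partial\beta,\qquad
    \beta=(-1)^k\sum_{j=0}^{m-1}(\xi s^j\nu)\frown a.
  \end{equation}

  Choose $\xi$ uniformly at random from a set of representatives of
  $\Gamma/\Gamma_{m+1}$.  Let $\rho$ be $\mu$ or $\nu$, and write
  $\rho=\sum_{\gamma\in\Gamma_1}\gamma\rho_0$, where $\rho_0$ is a
  fixed finite chain of simplices of $K$.  For $0\le j\le m$, we have
  $$\xi s^j\rho=\sum_{\gamma\in\xi\Gamma_{j+1}}\gamma s^j\rho_0,$$
  and a given $\gamma\in\Gamma$ lies in $\xi\Gamma_{j+1}$ with
  probability $2^{-(j+1)(2n+2)}$.  Apply \eqref{eq:count} to the front
  $k$-faces of the simplices of $\rho_0$.  Since $2n+2-k=d+1$, we get
  \begin{equation}\label{eq:average}
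    \E\,\|(\xi s^j\rho)\frown a\|_1\le C\,2^{-j(d+1)}V,
  \end{equation}
  where $C\ge1$ is independent of $\alpha$, $j$ and $m$.

  Let $m$ be the least integer with $2^{m(d+1)}>2CV$.  By
  \eqref{eq:average}, the integral chain $(\xi s^m\mu)\frown a$ is zero
  with probability greater than $1/2$.  Every simplex of
  $(\xi s^j\nu)\frown a$ is a left translate of $s^j\sigma$ for one of
  a fixed finite set of $(d+1)$-simplices $\sigma$, so by
  \eqref{eq:scale} its volume is $\lesssim2^{j(d+2)}$.  Consequently,
  $$\E\mass\beta\lesssim\sum_{j=0}^{m-1}2^{j(d+2)}\,2^{-j(d+1)}V
  \le2^mV\lesssim V^{\frac{d+2}{d+1}}.$$
  By Markov's inequality, there is a $\xi$ for which
  $(\xi s^m\mu)\frown a=0$ and $\mass\beta$ is at most twice its mean.
  For this $\xi$, equation \eqref{eq:filling} shows that $\beta$ is the
  required filling.

  \emph{Lower bound.}  We follow Burillo's method \cite{Bur}.  The
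  $(d+1)$-form
  $$\eta=\theta\wedge dx_1\wedge\dots\wedge dx_n\wedge dy_1\wedge\dots\wedge dy_{d-n}$$
  has norm $1$ and satisfies $s_t^*\eta=t^{d+2}\eta$.  It is closed,
  hence exact, because every term of $d\theta=-2\sum dx_i\wedge dy_i$
  contains some $dx_i$.  Let $c$ be a triangulated unit cube in the
  $(d+1)$-plane where $y_i=0$ for $i>d-n$.  On this plane $\eta$ is the
  euclidean volume form, so $\int_c\eta=1$ for a suitable orientation.
  For $t\ge1$, the cycle $s_t\partial c$ has mass at most
  $t^{d+1}\mass\partial c$ by \eqref{eq:scale}.  By Stokes' theorem,
  each of its fillings $\beta$ satisfies
  $$\mass\beta\ge\int_\beta\eta=\int_{s_tc}\eta=t^{d+2}.$$
  Thus $\FV^{d+1}(V)\gtrsim V^{\frac{d+2}{d+1}}$ for all
  $V\ge\mass\partial c$.
\end{proof}

\begin{remark}
  The same formula recovers the upper bounds of \cite{YoungFING} for
  $1\le d\le n$.  For any fixed affine $k$-simplex $B$ and $t\ge1$, the
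  image of $s_tB$ is covered by $O(t^{k+1})$ unit balls.  Indeed, cut
  $B$ into $O(t^k)$ pieces of diameter at most $1/t$; the image of each
  piece under $s_t$ lies in a left translate of a box
  $[-C,C]^{2n}\times[-Ct,Ct]$.  So for $d\le n$,
  Proposition~\ref{prop:dual} holds with $2^{j(k+1)}$ in place of
  $2^{jk}$, the right side of \eqref{eq:average} becomes $C2^{-jd}V$,
  and we take $2^m$ comparable to $V^{1/d}$.  This gives
  $\mass\beta\lesssim4^mV\lesssim V^{\frac{d+2}{d}}$.  If $d<n$, use
  the horizontal chain $\phi(\beta)$ instead.  A simplex at scale $2^j$
  now contributes $\lesssim2^{j(d+1)}$, so
  $\mass\phi(\beta)\lesssim V^{\frac{d+1}{d}}$.  This chain fills
  $\phi(P(\alpha))$, and Lemma~\ref{lem:compare}, applied to
  $\phi\circ P$, gives $\FV(\alpha-\phi(P(\alpha)))\lesssim V$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} H.~Abels and P.~Abramenko, \emph{On the homotopy type of
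    subcomplexes of Tits buildings}, Adv. Math. \textbf{101} (1993),
  78--86.

\bibitem{BKP} Z.~Balogh, A.~Kozhevnikov, and P.~Pansu, \emph{H\"older
    maps from Euclidean spaces to Carnot groups}, arXiv:2508.16180.

\bibitem{Bur} J.~Burillo, \emph{Lower bounds of isoperimetric functions
    for nilpotent groups}, Geometric and computational perspectives on
  infinite groups, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.,
  vol.~25, Amer. Math. Soc., 1996, pp.~1--8.

\bibitem{Can} G.~Canarecci, \emph{Horizontal and straight
    triangulations on Heisenberg groups}, arXiv:2204.14127.

\bibitem{ECHLPT} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt,
  S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston, \emph{Word
    processing in groups}, Jones and Bartlett, 1992.

\bibitem{FF} H.~Federer and W.~H. Fleming, \emph{Normal and integral
    currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.

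\bibitem{GroAII} M.~Gromov, \emph{Asymptotic invariants of infinite
    groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture
  Note Ser., vol.~182, Cambridge Univ. Press, 1993.

\bibitem{GroCC} M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen
    from within}, Sub-Riemannian geometry, Progr. Math., vol.~144,
  Birkh\"auser, 1996, pp.~79--323.

\bibitem{Gruber} M.~Gruber, \emph{Filling invariants of stratified
    nilpotent Lie groups}, arXiv:1507.04871.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge
  Univ. Press, 2002.

\bibitem{KK} D.~Kielak and P.~Kropholler, \emph{Isoperimetric
    inequalities for Poincar\'e duality groups}, arXiv:2008.07812.

\bibitem{Okay} C.~Okay, \emph{Spherical posets from commuting
    elements}, J. Group Theory \textbf{21} (2018); arXiv:1608.01685.

\bibitem{Schulz} B.~Schulz, \emph{Spherical subcomplexes of spherical
    buildings}, Geom. Topol. \textbf{17} (2013), 531--562.

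\bibitem{YoungFING} R.~Young, \emph{Filling inequalities for nilpotent
    groups through approximations}, Groups Geom. Dyn. \textbf{7}
  (2013), 977--1011; arXiv:math/0608174.

\bibitem{YoungHD} R.~Young, \emph{High-dimensional fillings in
    Heisenberg groups}, J. Geom. Anal. \textbf{26} (2016), 1596--1616;
  arXiv:1006.1636.

\end{thebibliography}

\end{document}
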